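\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal C}
\newcommand{\Lk}{\mathcal L}
\begin{document}
\title{Schwinger model Green functions with topological effects and a nonzero quark mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $2n$-fermion Green functions of QED$_2$, known in all instanton sectors for massless quarks, are constructed for massive quarks, with the ultraviolet and volume cutoffs removed. For $|m|<c_0e/\sqrt\pi$, where $c_0$ is an absolute constant, and for every $\theta$, the functions with Wilson lines are sums of convergent series in $m$ and cluster exponentially. The Landau gauge functions in a disc of radius $L$ behave as $L^{-\pi\chi|P|^2/2}$, where $\chi$ is the topological susceptibility and $P$ is the electric dipole moment of the external legs. At $\theta=0$ the restriction on the mass is removed. For every $m>0$ all Green functions have an infinite-volume limit. The gauge-invariant propagator has the free short-distance singularity, while the Landau gauge propagator vanishes at separated points.
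\end{abstract}
\maketitle

\section{Introduction}

Confinement, the axial anomaly and the $\theta$-vacuum lie outside the reach of expansions in the coupling constant. Much of what is known about their influence on quark Green functions therefore comes from models. The oldest of these is two-dimensional electrodynamics \cite{schw}, whose fermions we shall call quarks.

For massless quarks the model is solved \cite{schw,ls}. Rado\.zycki \cite{rad} obtained the Landau gauge propagator and four-fermion function with all instanton contributions. He verified the cluster property and showed that $\theta$ can be rotated away. The infrared behaviour of this propagator was studied in \cite{rad2}, and correlations of arbitrarily many bilinears are given in \cite{ssz}.

With a quark mass $m$ no exact solution is known. Every instanton sector then contributes to every function, and $\theta$ becomes physical. The usual approach is to insert the mass term into the massless theory \cite{cjs}. This has been developed order by order for local gauge-invariant fields \cite{adam}. Fr\"ohlich and Seiler \cite{fs} proved convergence for the bosonized Thirring--Schwinger model with sine-Gordon parameter $\beta^2<4\pi$, whereas QED$_2$ itself has $\beta^2=4\pi$. Brydges and Kennedy \cite{bk} passed this threshold for the Mayer series of the associated Yukawa gas (see also \cite{gm,bb}), and the local fields of the massive sine-Gordon model are by now well controlled \cite{bw,gp}. A lattice construction of QED$_2$ at weak coupling, with a bare mass for the vector field, is developed in \cite{fmr}.

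A quark, however, is not a local field of the boson. It is a product of an order and a disorder variable, as in the soliton constructions of \cite{fm}. Ordinary perturbation theory also signals an infrared divergence in the massive propagator \cite{dfs}. We know of no construction of the quark Green functions of massive QED$_2$, and our aim is to give one, for any number of legs.

The paper is organized as follows. In Section~\ref{sec:mass} we define the Green functions and estimate their mass expansion. We use the flow equation of \cite{bk}, extended to external quarks at fixed points. In Section~\ref{sec:light} we sum the expansion for light quarks and all $\theta$, prove the cluster property, and find the exact infrared exponent in the Landau gauge. In Section~\ref{sec:heavy} we treat every $m>0$ at $\theta=0$. The main tool there is an inequality which bounds the variation of a complex fermionic function by the variations of two monotone bosonic ones. The last section compares the results with the massless theory.

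\section{Mass contributions to the quark Green functions}
\label{sec:mass}

We identify the Euclidean plane with $\mathbb C$ and use units in which $\mu=e/\sqrt\pi=1$. The Lagrangian is
\[
\bar\psi\,[\gamma_\nu(\partial_\nu+ieA_\nu)+m]\,\psi+\tfrac14F_{\nu\rho}F_{\nu\rho},
\]
where $\gamma_1,\gamma_2$ are the first two Pauli matrices. The components $\psi_\sigma,\bar\psi_\sigma$ are labelled by the eigenvalue $\sigma=\pm1$ of $\gamma_5={\rm diag}(1,-1)$. The mass term contributes the weight $\exp[m\int(M_++M_-)]$, with $M_\sigma=\psi_\sigma\bar\psi_\sigma$. We put
\[
a=\tfrac12e^{\gamma_E},\qquad \Sigma=\frac a{2\pi},\qquad \zeta=m\Sigma,\qquad D(x)=\tfrac12\big[K_0(|x|)+\ln(a|x|)\big].
\]

Let $X$ be an ordered product of $N$ components at distinct points $z_j$, with labels $\sigma_j$ and charges $q_j$. Here $q_j=1$ for $\psi$, $q_j=-1$ for $\bar\psi$, and $\sum q_j=0$. We write
\[
z_{ij}=z_i-z_j,\qquad h_j=q_j\sigma_j,\qquad k=\tfrac12\sum\sigma_j,\qquad P=\sum q_jz_j .
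\]

\subsection{General considerations}
\label{sec:general}

We take two standard facts from the massless model \cite{schw,ls,rad,adam}.
\begin{enumerate}
\item In the Landau gauge and the sector $k=0$, each component is a free massless component multiplied by $e^{\sigma b}$, and $eA=(-\partial_2b,\partial_1b)$. The field $b$ is Gaussian, independent of the free fermions, and $\langle(b(x)-b(y))^2\rangle=2D(x-y)$.
\item The other sectors are fixed by the cluster property for the densities $M_\sigma$, with $\langle M_\sigma\rangle_0=\Sigma e^{i\sigma\theta}$.
\end{enumerate}
They give
\begin{align}
\langle X\rangle_0&=H(X)\prod_{i<j}e^{-\sigma_i\sigma_jK_0(|z_{ij}|)/2},\label{G0}\\
H(X)&=(-1)^{k(k-1)/2}e^{ik\theta}\,\Sigma^{N/2}\prod_{i<j}\eta_{ij}\,(a|z_{ij}|)^{q_iq_j/2},\nonumber
\end{align}
where $\eta_{ij}=(z_{ij}/|z_{ij}|)^{\sigma_iq_j}$ if $h_i=h_j$, and $\eta_{ij}=h_i$ otherwise.

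Indeed, the free propagators are $1/2\pi z$ for $h=1$ and $1/2\pi\bar z$ for $h=-1$. For $k=0$, Eq.~(\ref{G0}) is the product of their two Cauchy determinants and of $\exp[-\sum_{i<j}\sigma_i\sigma_jD(z_{ij})]$. Now append $M_\sigma(w)$ to any $X$ in (\ref{G0}). The signs among the new $\eta$'s multiply to $\sigma\prod h_j=\sigma(-1)^k$, which cancels the change of $(-1)^{k(k-1)/2}$. Since $D(0)=0$, the expression is multiplied by
\begin{equation}
\Sigma e^{i\sigma\theta}f(w)^\sigma\prod_je^{-\sigma\sigma_jK_0(|w-z_j|)},\qquad
f(w)=\prod_j\Big(\frac{z_j-w}{|z_j-w|}\Big)^{q_j}.
\label{ins}
\end{equation}
This tends to $\Sigma e^{i\sigma\theta}$ as $w\to\infty$. Appending $|k|$ distant densities therefore establishes (\ref{G0}) in every sector. For $N=2$ it is the Euclidean form of the propagator of \cite{rad}, up to conventions.

To obtain a gauge-invariant function, choose a finite union $\Gamma$ of oriented polygonal paths with boundary $\sum q_j[z_j]$. Insert $\exp(ie\int_\Gamma A)=e^{ib_\Gamma}$, where $b_\Gamma=\int_\Gamma *db$ and $*db=\partial_1b\,dx_2-\partial_2b\,dx_1$. Put
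\[
\omega(w)=\int_\Gamma *d_xD(x-w).
\]
The Gaussian integration gives the replacements
\begin{equation}
H\to H\exp\Big[-\tfrac12\langle b_\Gamma^2\rangle-i\sum_j\sigma_j\omega(z_j)\Big],\qquad f\to fe^{-2i\omega}.
\label{wil}
\end{equation}
They hold in all sectors, because $\omega$ vanishes at infinity. Second derivatives of $D$ are only logarithmically singular, so $\langle b_\Gamma^2\rangle$ is finite and $\omega$ is Lipschitz. Hence, with or without $\Gamma$,
\begin{equation}
|f|=1,\qquad |\nabla f(w)|\le C+\sum_j|w-z_j|^{-1}.
\label{floc}
\end{equation}
Since $*d\ln|x-w|=d\arg(x-w)$, the logarithm in $D$ cancels the phase in (\ref{ins}). With Wilson lines we thus have, for $w\notin\Gamma$,
\begin{equation}
f(w)=\exp\Big[-i\int_\Gamma *d_xK_0(|x-w|)\Big].
\label{fwil}
\end{equation}
In this case $f-1$ and $\nabla f$ are $O(e^{-|w|})$ at infinity.

As in \cite{cjs,fs,adam}, we \emph{define} the massive theory by inserting the mass term in a bounded region $\Lambda$ and then letting $\Lambda$ grow. By (\ref{ins}), the insertions form a gas of particles with charges $c=\sigma$ and pair energy $2cc'K_0$. The legs of $X$ act as fixed particles with charges $c=\sigma_j/2$. To regularize this gas, set
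\[
\dot\C_s(x)=\frac1s\,e^{-s-|x|^2/4s},\qquad \C_{t_1,t_2}=\int_{t_1}^{t_2}\dot\C_s\,ds,\qquad E_1(t)=\C_{t,\infty}(0),
\]
so that $\C_{0,\infty}=2K_0$. For a cutoff $\epsilon>0$, a scale $t\in[\epsilon,\infty]$ and a set $I$ of particles at points $w_i$, let
\[
W^t(I)=\exp\Big[\tfrac12E_1(t)\sum_ic_i^2-\sum_{i<j}c_ic_j\,\C_{\epsilon,t}(w_i-w_j)\Big].
\]
For a set $I$ of $n$ gas particles write $Q=\sum\sigma_i$, $f_I=\prod f(w_i)^{\sigma_i}$, and
\[
\int_\Lambda dI=\sum_n\frac{\zeta^n}{n!}\sum_{\sigma_1,\dots,\sigma_n}e^{iQ\theta}\int_{\Lambda^n}d^2w_1\cdots d^2w_n .
\]
The Green function is
\begin{equation}
G_\Lambda(X)=H\lim_{\epsilon\to0}F^\infty_\Lambda(X,f),\qquad
F^t_\Lambda(X,f)=\frac{\int_\Lambda dI\,f_I\,W^t(X\cup I)}{\int_\Lambda dI\,W^t(I)}.
\label{def}
\end{equation}
A term of the numerator belongs to the instanton sector $k+Q$, so all sectors are present. Finite $t$ is an auxiliary device. We shall also use $F^t_\Lambda(X,f)$ with $f$ unrelated to $X$.

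\subsection{Explicit estimate of the mass expansion}
\label{sec:est}

Define the connected functions $U^t$ by writing $W^t(I)$ as the sum, over partitions of $I$, of products of $U^t$ over the blocks. Put
\[
\Lk_s(I_1,I_2)=\sum_{i\in I_1,\,j\in I_2}c_ic_j\,\dot\C_s(w_i-w_j).
\]
From $\partial_tW^t=-\frac12\Lk_t(I,I)W^t$ one obtains the flow equation of \cite{bk},
\begin{equation}
\partial_tU^t(I)=-\tfrac12\Lk_t(I,I)U^t(I)-\sum_{\{I_1,I_2\}}\Lk_t(I_1,I_2)U^t(I_1)U^t(I_2).
\label{flow}
\end{equation}
The sum runs over splittings of $I$ into two nonempty parts, and $U^\epsilon(I)=0$ for $|I|\ge2$. The kernel $\dot\C_t$ is positive definite, so $\Lk_t(I,I)\ge0$.

Let
\[
\tau=\tau(t)=(1-e^{-t/2})^{1/2},\qquad \lambda_t=\tfrac12(1+1/t)^{1/2}.
\]
Then $\tau^2\le t/2$ and $e^{-t/2}dt=4\tau\,d\tau$. Integrating $e^{-s}/s\le1/[2(e^{s/2}-1)]$ from $t$ to $\infty$ gives $e^{E_1(t)}\le\tau^{-2}$. It follows from (\ref{flow}) that $|U^t|\le\bar U^t$, where $\bar U^t$ is independent of $\epsilon$ and is defined by
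\begin{equation}
\bar U^t(I)=
\begin{cases}
\tau^{-c^2}&\text{for one particle},\\
\tau^{-2}\,\big|e^{-\sigma\sigma'\C_{0,t}(w-w')}-1\big|&\text{for two gas particles},\\
\int_0^tds\sum_{\{I_1,I_2\}}|\Lk_s(I_1,I_2)|\,\bar U^s(I_1)\bar U^s(I_2)&\text{otherwise}.
\end{cases}
\label{maj}
\end{equation}

Call a set of two gas particles of opposite charge a \emph{dipole}. Its connected function is not integrable, and its neutrality has to be used. Put $\kappa_t(I)=|w-w'|/\tau(t)$ for a dipole, and $\kappa_t(I)=\sum|c_i|$ for any other set. Let $\delta(I)$ be the diameter of $I$.

If $I_1$ or $I_2$ is a dipole, write the difference of its two terms in $\Lk_s$ as the integral of a gradient along the segment $[w,w']$. Each of $\dot\C_s$, $\tau(s)|\nabla\dot\C_s|$ and $\tau(s)^2|\nabla^2\dot\C_s|$ is at most $(1+|x|^2/s)\dot\C_s$. Consequently
\begin{equation}
|\Lk_s(I_1,I_2)|\,e^{\lambda_s\delta(I_1\cup I_2)}\le\kappa_s(I_1)\kappa_s(I_2)\,e^{\lambda_s\delta(I_1)+\lambda_s\delta(I_2)}\,[g_s(p_1-p_2)]_{\rm av},
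\label{link}
\end{equation}
where $g_s(x)=(1+|x|^2/s)\dot\C_s(x)e^{\lambda_s|x|}$. The bracket is a translation covariant average over points $p_1,p_2$ in the convex hulls of $I_1,I_2$.

The inequality $\lambda_s|x|\le|x|^2/8s+(1+s)/2$ gives
\begin{equation}
\dot\C_s\,e^{\lambda_s|x|}\le\frac2s\,e^{-s/2-|x|^2/8s},\qquad
\int g_s\,d^2x\le\Omega e^{-s/2},\qquad \sup g_s\le\frac\Omega s\,e^{-s/2},
\label{gs}
\end{equation}
with an absolute constant $\Omega$. We now estimate two kinds of clusters.

\emph{1. Clusters without external legs.} Let
\[
u_n(t)=\frac1{n!}\sum_\sigma\int\kappa_t(I)\,\bar U^t(I)\,e^{\lambda_t\delta(I)}\,d^2w_2\cdots d^2w_n .
\]
We show that
\begin{equation}
u_n(t)\le\hat u_n\,\tau^{n-2}.
\label{un}
\end{equation}
For $n=1$ this holds with $\hat u_1=2$. For two equal charges use $1-e^{-\C_{0,t}}\le\C_{0,t}$, the decrease of $\lambda_t$, and (\ref{gs}). For a dipole use
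\[
e^{\C_{0,t}}-1=\int_0^t\dot\C_s\,e^{\C_{0,s}}ds,\qquad \C_{0,s}(x)\le E_1(|x|^2/4s)\le\ln(1+4s/|x|^2).
\]
With (\ref{gs}) this gives
\[
\int|x|\,(e^{\C_{0,t}}-1)\,e^{\lambda_t|x|}d^2x\le C\int_0^t\sqrt s\,e^{-s/2}ds\le C'\tau^3 .
\]
So (\ref{un}) holds for $n=2$. For $n\ge3$, insert (\ref{link}) in (\ref{maj}) and integrate over the relative translation of the two parts:
\[
u_n(t)\le\frac{n\Omega}2\int_0^te^{-s/2}\sum_{l=1}^{n-1}u_l(s)u_{n-l}(s)\,ds\le\frac{2n\Omega}{n-2}\,\tau^{n-2}\sum_{l=1}^{n-1}\hat u_l\hat u_{n-l}.
\]
We may therefore take $\hat u_n=6\Omega\sum_l\hat u_l\hat u_{n-l}$. The series $\hat u(x)=\sum\hat u_nx^n$ solves $\hat u=2x+{\rm const}\cdot x^2+6\Omega\hat u^2$, so it converges near $0$. Fix an absolute constant $x_0>0$ inside its disc of convergence such that $6\Omega\,\hat u(x_0)\le\frac12$.

\emph{2. Clusters with external legs.} Let $d\le1$ be a positive lower bound for all $|z_{ij}|$. For a set $J$ of $\nu\ge1$ legs put
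\[
r_{J,n}(t)=\frac1{n!}\sum_\sigma\int\bar U^t(J\cup I)\,e^{\lambda_t[\delta(J\cup I)-(\nu-1)d/N]}\,d^2w_1\cdots d^2w_n .
\]
The square bracket is nonnegative, so the weight is nonincreasing in $t$. We show that
\begin{equation}
r_{J,n}(t)\le\hat r_{\nu,n}\,\tau^{n-1/4},\qquad \sum_n\hat r_{\nu,n}x^n<\infty\quad\text{for }0\le x<x_0,
\label{rn}
\end{equation}
with $\hat r_{\nu,n}$ depending only on $\nu,n,N,d$. The induction starts from $\hat r_{1,0}=1$. There are two types of splitting in (\ref{maj}).

If one part consists of $l\ge1$ gas particles only, we integrate over its translations. The contribution is at most
\[
\Omega\,(n-l+\nu/2)\int_0^te^{-s/2}\,r_{J,n-l}(s)\,u_l(s)\,ds .
\]
If both parts contain legs, we use the bound on $\sup g_s$. The weights then leave a spare factor $e^{-\lambda_sd/N}$, which makes the $s$ integral converge at $0$. Set
\begin{equation}
\Omega_d=\Omega\int_0^\infty\frac{ds}s\,\tau(s)^{-1/2}e^{-s/2-\lambda_sd/N}\le C_N\,d^{-1/2}.
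\label{Od}
\end{equation}
Since $\tau(s)^n\le\tau(t)^{n-1/4}$ for $s\le t$, the first bound in (\ref{rn}) follows with
\begin{align}
\hat r_{\nu,n}={}&4\Omega\,\frac{n-1+\nu/2}{n-1/4}\sum_{l=1}^n\hat u_l\,\hat r_{\nu,n-l}\nonumber\\
&+\Omega_d\sum_{i=1}^{\nu-1}\binom\nu i\sum_{l=0}^n(l+i)(n-l+\nu-i)\,\hat r_{i,l}\,\hat r_{\nu-i,n-l}.
\label{rrec}
\end{align}
By induction on $\nu$, the second line has a generating series which converges for $x<x_0$. For $n\ge\nu$ the coefficient in the first line is at most $6\Omega$. Every partial sum of $\sum_n\hat r_{\nu,n}x^n$ is thus bounded by a constant plus half of itself. This proves (\ref{rn}). Note that $x_0$ depends neither on the number of legs nor on their positions.

For $|\zeta|\tau<x_0$ the exponential formula for connected functions now gives
\begin{equation}
F^t_\Lambda(X,f)=e^{V^t_\Lambda[f]}\sum_{\text{partitions of }X}\ \prod_{\text{blocks }J}S^t_{J,\Lambda}[f],
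\label{mayer}
\end{equation}
where
\[
V^t_\Lambda[f]=\int_\Lambda dI\,(f_I-1)\,U^t(I),\qquad S^t_{J,\Lambda}[f]=\int_\Lambda dI\,f_I\,U^t(J\cup I).
\]
By (\ref{rn}), $S^t_{J,\Lambda}$ converges absolutely, uniformly in $\epsilon$, $\Lambda$ and the unimodular function $f$. In $V^t_\Lambda$ we use $|f_I-1|\le\sum|f(w_i)-1|$, except for a dipole, where we use
\[
|f_I-1|\le|w-w'|\int_0^1|\nabla f(w+v(w'-w))|\,dv .
\]
Then (\ref{un}) gives
\begin{equation}
|V^t_\Lambda[f]|\le\tau^{-2}\,\hat u(|\zeta|\tau)\,\|f\|,\qquad \|f\|=\int\big(|f-1|+|\nabla f|\big)\,d^2w .
\label{V}
\end{equation}
Only the convex hull of $\Lambda$ is needed in the last integral. As $\epsilon\to0$, each $U^t$ converges at distinct points and is dominated by $\bar U^t$. The limit can therefore be taken term by term in (\ref{mayer}).

This also defines $G_\Lambda$ for \emph{all} real $m$ and $\theta$. Choose $t$ with $|\zeta|\tau(t)<x_0$. Let $\varphi$ be the smooth Gaussian field with covariance $\C_{t,\infty}$, and let $\mathbb E$ be its average. Since $W^\infty(I)=W^t(I)\,\mathbb E\,e^{i\sum c_i\varphi(w_i)}$, we have
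\[
F^\infty_\Lambda(X,f)=\frac{\mathbb E\big[e^{i\sum\sigma_j\varphi(z_j)/2}\,F^t_\Lambda(X,fe^{i\varphi})\big]}{\mathbb E\,\exp V^t_\Lambda[e^{i\varphi}]} .
\]
By (\ref{floc}) and (\ref{V}), both integrands are bounded by $C\exp(C\int|\nabla\varphi|)$, with the integral over a bounded set. This bound has a finite average, so both averages converge as $\epsilon\to0$. The limit of the denominator is positive, because $V^t_\Lambda$ is real by the symmetry $\sigma\to-\sigma$.

\section{Green functions of light quarks}
\label{sec:light}

In this section $|\zeta|<x_0$, that is, $|m|<c_0\mu$ with $c_0=4\pi e^{-\gamma_E}x_0$. The mass may be complex and $\theta$ is any real number. We take $\epsilon=0$ and $t=\infty$, so that $\tau=1$ and $\lambda_t=\frac12$, and we drop the index $t$.

\subsection{Gauge-invariant functions}

With Wilson lines $\|f\|$ is finite, by (\ref{floc}) and (\ref{fwil}). All series in (\ref{mayer}) then converge absolutely for $\Lambda=\mathbb R^2$. Hence $G=\lim G_\Lambda$ exists and is analytic in $m$.

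To prove the cluster property, let $X$ consist of a neutral group $X'$ with lines $\Gamma'$ and a neutral group $X''$ with lines $\Gamma''$, the second group being translated by a large vector $y$. Then $f=f'f''$. For any point $p$ in the convex hull of a cluster of diameter $\delta$ with gas particles $I$,
\begin{equation}
|f''_I-1|\le C\sum_ie^{-|w_i-y|}\le Cn\,e^{(\delta+|p|-|y|)/2}.
\label{far}
\end{equation}
The factor $e^{\delta/2}$ is absorbed by the weights in (\ref{un}) and (\ref{rn}). We distinguish four kinds of terms.
\begin{enumerate}
\item The integrand of $V[f]-V[f']-V[f'']$ is $(f'_I-1)(f''_I-1)U(I)$. Estimate the first factor as in (\ref{V}) and the second by (\ref{far}). Since $(|f'-1|+|\nabla f'|)e^{|p|/2}$ is integrable, the result is $O(e^{-|y|/2})$.
\item For $J\subset X'$, taking $p$ to be a leg of $J$ in (\ref{far}) gives $S_J[f]=S_J[f']+O(e^{-|y|/2})$. The case $J\subset X''$ is symmetric.
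\item If $J$ meets both groups, then $\delta\ge|y|-C$, so $S_J=O(e^{-|y|/2})$.
\item In the cross terms of the prefactor (\ref{wil}) we may replace $D$ by $\frac12\ln|x|$, with an error $O(e^{-|y|})$. Below, $i$ runs over $X'$ and $j$ over $X''$. The Cauchy--Riemann equations give $\langle b_{\Gamma'}b_{\Gamma''}\rangle=\frac12\sum q_iq_j\ln|z_{ij}|$, which cancels the cross factors $(a|z_{ij}|)^{q_iq_j/2}$. The terms with $\omega$ give the phase $-\frac12\sum(\sigma_iq_j+q_i\sigma_j)\arg z_{ij}$, which cancels that of the $\eta_{ij}$ with $h_i=h_j$. The other $\eta_{ij}$ multiply to $(-1)^{k'k''}$, which cancels the cross term of $(-1)^{k(k-1)/2}$. Thus $H=H'H''[1+O(e^{-|y|})]$.
\end{enumerate}
Restoring $\mu$, we have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it For $|m|<c_0\mu$, every $\theta$ and every $N$, the Green functions with Wilson lines have an infinite-volume limit. It is analytic in $m$ and equals $H$ times the right side of (\ref{mayer}) with $t=\infty$, $\epsilon=0$, $\Lambda=\mathbb R^2$. Moreover,}
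\[
G(X'\,X''_y)=G(X')\,G(X'')+O(e^{-\mu|y|/2}).
\]

\subsection{The Landau gauge}

Without Wilson lines $f-1$ decays only as $1/|w|$, unless $P=0$. Let $\Lambda$ be the disc $|w|<L$. The functions $S_J$ still converge as $L\to\infty$, since their bounds use only $|f|=1$. It remains to study $V_\Lambda[f]$.

Let $\rho(|w|)$ be smooth, zero on a disc containing all $z_j$ in its interior, and equal to one for large $|w|$. Put
\[
\alpha(w)=\rho(|w|)\sum_jq_j\,{\rm Im}\ln(1-z_j/w)=-{\rm Im}\,(P/w)+O(|w|^{-2}).
\]
The function $fe^{-i\alpha}-1$ has compact support. The estimate leading to (\ref{V}) then shows that $V_\Lambda[f]-V_\Lambda[e^{i\alpha}]$ converges as $L\to\infty$. With $\alpha_I=\sum\sigma_i\alpha(w_i)$, write the integrand of $V_\Lambda[e^{i\alpha}]$ as $U(I)$ times
\[
e^{i\alpha_I}-1=i\alpha_I-\tfrac12Q^2\alpha(w_1)^2+\Delta(I).
\]
The three terms are treated as follows.
\begin{enumerate}
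\item The linear term integrates to zero. Indeed $U$ and $\Lambda$ are rotation invariant, and $\alpha$ has mean zero on every circle about the origin.
\item We have $|\alpha|\le C(1+|w|)^{-1}$ and $|\nabla\alpha|\le C(1+|w|)^{-2}$. Therefore
\[
|\alpha_I|\le\frac{Cn(1+\delta)}{1+|w_1|},\qquad |\alpha_I-Q\alpha(w_1)|\le\frac{Cn\,\delta(1+\delta)^2}{(1+|w_1|)^2}.
\]
For a dipole $Q=0$ and $|\Delta|\le\alpha_I^2/2$. In all cases Taylor's formula gives
\[
|\Delta(I)|\le Cn^2\kappa(I)(1+\delta)^5(1+|w_1|)^{-3}.
\]
By (\ref{un}) this term is absolutely integrable over the whole plane and summable in $n$.
\item In the quadratic term extend the integrations over $w_2,\dots,w_n$ to the plane. By (\ref{un}) the error is at most $C\int_\Lambda\alpha^2e^{-(L-|w|)/2}d^2w$, which tends to zero. What remains is $-\frac12\chi\int_\Lambda\alpha^2$, where
\begin{equation}
\chi=\sum_n\frac{\zeta^n}{n!}\sum_\sigma Q^2e^{iQ\theta}\int U(I)\,d^2w_2\cdots d^2w_n=2m\Sigma\cos\theta+O(m^2).
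\label{chi}
\end{equation}
\end{enumerate}
The $\theta$-dependent part of the vacuum energy density is the series (\ref{chi}) with $Q^2e^{iQ\theta}$ replaced by $1-e^{iQ\theta}$. Thus $\chi$ is its second derivative in $\theta$, that is, the topological susceptibility. Finally,
\[
\int_\Lambda\alpha^2=\pi|P|^2\ln L+{\rm const}+o(1),
\]
so that
\begin{equation}
V_\Lambda[f]=-\tfrac\pi2\chi|P|^2\ln L+{\rm const}+o(1).
\label{Vlan}
\end{equation}
All estimates are locally uniform in $m$. We arrive at the second result.

\medskip\noindent{\bf Theorem 2.} {\it For $|m|<c_0\mu$, every $\theta$ and every $N$, the Landau gauge Green function in the disc of radius $L$ satisfies}
\begin{equation}
G_\Lambda(X)=(\mu L)^{-\pi\chi|P|^2/2}\,\big[G_{\rm ren}(X)+o(1)\big],\qquad L\to\infty .
\label{lan}
\end{equation}
{\it The function $G_{\rm ren}(X)$ is analytic in $m$ and reduces to the nonzero expression (\ref{G0}) at $m=0$.}

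\section{Green functions for an arbitrary quark mass}
\label{sec:heavy}

We now put $\theta=0$ and allow any $m>0$. The expansion need not converge at $t=\infty$, and we replace it by inequalities.

\subsection{General considerations}

Keep $\epsilon>0$ and let $\Phi$ be the Gaussian field with covariance $\C_{\epsilon,t}$. Write $f=e^{i\alpha}$, where $\alpha$ now denotes any real measurable phase of $f$. Replace $\zeta1_\Lambda$ by a bounded function $\zeta(w)\ge0$ of bounded support, and put
\[
Y_\alpha=2e^{E_1(\epsilon)/2}\int\zeta\cos(\Phi+\alpha)\,d^2w,\qquad Z_\alpha=\mathbb E\,e^{Y_\alpha},\qquad \langle\,\cdot\,\rangle_\alpha=Z_\alpha^{-1}\,\mathbb E[\,\cdot\;e^{Y_\alpha}],
\]
\[
O_\vartheta=e^{NE_1(\epsilon)/8}\cos\Big(\tfrac12\sum_j\sigma_j\Phi(z_j)+\vartheta\Big).
\]
Expanding in $\zeta$ shows that the three quantities $F=F^t(X,f)$, $R=F^t(\emptyset,f)$ and $B=F^t(X,1)$ are given by
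\[
R=Z_\alpha/Z_0,\qquad B=\langle O_0\rangle_0,\qquad {\rm Re}\,(e^{i\vartheta}F)=R\,\langle O_\vartheta\rangle_\alpha .
\]
Here $R$ contains only the disorder part of the quark fields, and $B$ only the order part.

Let $\Phi$ and $\Phi'$ be independent, distributed according to $\langle\cdot\rangle_\alpha$ and $\langle\cdot\rangle_0$ respectively. For finite real linear combinations $\ell_i$ of field values and any real $\vartheta_i$,
\begin{equation}
\Big\langle\prod_i\big[\cos\ell_i(\Phi')-\cos(\ell_i(\Phi)+\vartheta_i)\big]\Big\rangle\ge0 .
\label{mmp}
\end{equation}
This is the inequality of Ginibre \cite{gin} in the form due to Messager, Miracle-Sol\'e and Pfister \cite{mmp}. Its use for Coulomb and Yukawa gases goes back to Fr\"ohlich and Park \cite{fp}.

To prove it, put $\Phi=\xi+\xi'$ and $\Phi'=\xi-\xi'$. In the Gaussian measure $\xi$ and $\xi'$ are independent and identically distributed. Each bracket equals $2\sin(\ell_i(\xi)+\vartheta_i/2)\sin(\ell_i(\xi')+\vartheta_i/2)$, while
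\[
\cos(\Phi+\alpha)+\cos\Phi'=2\cos(\xi+\alpha/2)\cos(\xi'+\alpha/2).
\]
After the exponential is expanded, every term is an integral of squares with nonnegative weight. We draw three consequences.

\emph{1. Monotonicity.} Let a dot denote the derivative along a path on which $\zeta(w)$ increases pointwise. With one factor, (\ref{mmp}) gives
\[
|F|\le RB,\qquad \dot R=R\big(\langle\dot Y_\alpha\rangle_\alpha-\langle\dot Y_0\rangle_0\big)\le0 .
\]
With two factors and all phases zero it gives $\dot B=\langle O_0\dot Y_0\rangle_0-B\langle\dot Y_0\rangle_0\ge0$. In particular $0<R\le1$ and $B>0$.

\emph{2. Variation of the fermionic function.} With two factors and general phases, (\ref{mmp}) reads
\[
\langle O_\vartheta\dot Y_\alpha\rangle_\alpha-\langle O_\vartheta\rangle_\alpha\langle\dot Y_0\rangle_0\ \ge\ B\langle\dot Y_\alpha\rangle_\alpha-\langle O_0\dot Y_0\rangle_0 .
\]
The left side is ${\rm Re}\,(e^{i\vartheta}\dot F)/R$, and the right side is $B\dot R/R-\dot B$. Since $\vartheta$ is arbitrary,
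\begin{equation}
|\dot F|\le R\dot B-B\dot R .
\label{key}
\end{equation}
Integrating from $\zeta1_\Lambda$ to $\zeta1_{\Lambda'}$, where $\Lambda\subset\Lambda'$, we obtain
\begin{equation}
|F_{\Lambda'}-F_\Lambda|\le(B_{\Lambda'}-B_\Lambda)+B_{\Lambda'}(R_\Lambda-R_{\Lambda'}).
\label{cauchy}
\end{equation}

\emph{3. Comparison of scales.} We claim that
\begin{equation}
B^\infty\le B^t,\qquad R^\infty\ge R^t .
\label{comp}
\end{equation}
The field at scale $\infty$ is $\Phi+\varphi$, where $\Phi$ is the field at scale $t$ and $\varphi$ is independent with covariance $\C_{t,\infty}$. Hence $B^\infty$ is the average over $\varphi$, with positive weight $Z_\varphi$, of $\langle O_\vartheta\rangle_\varphi$ at $\vartheta=\frac12\sum\sigma_j\varphi(z_j)$. By (\ref{mmp}) each of these values is at most $B^t$.

For the second inequality we use an argument known for lattice Gaussian sums \cite{rsd}. The same change of variables as above gives
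\[
Z_{\alpha_1+\alpha_2}Z_{\alpha_1-\alpha_2}=\mathbb E\exp\Big[4e^{E_1(\epsilon)/2}\int\zeta\cos(\xi+\alpha_1)\cos(\xi'+\alpha_2)\Big].
\]
Expanding the exponential shows that this is a positive semidefinite kernel in $(\alpha_1,\alpha_2)$. The Cauchy--Schwarz inequality at $\alpha_{1,2}=(\alpha\pm\varphi)/2$ yields
\[
Z_\alpha Z_\varphi\le Z_0\sqrt{Z_{\alpha+\varphi}Z_{\alpha-\varphi}}\le\tfrac12Z_0\,(Z_{\alpha+\varphi}+Z_{\alpha-\varphi}).
\]
Averaging over $\varphi$ gives $Z_\alpha/Z_0\le\mathbb EZ_{\alpha+\varphi}/\mathbb EZ_\varphi$, which is the claim.

\subsection{Removal of the volume cutoff}

For $\zeta(w)=\zeta1_\Lambda$, the bound on $|F|$, the monotonicity of $R$ and $B$, and (\ref{cauchy}) and (\ref{comp}) survive the limit $\epsilon\to0$, which was established in Section~\ref{sec:est}. From now on $\epsilon=0$, and quantities without the index $t$ refer to $t=\infty$.

Given $m$, choose $t$ so small that $\zeta\tau(t)\le x_0/2$. Then (\ref{rn}) and (\ref{mayer}) bound $B^t_\Lambda$ uniformly in $\Lambda$, and (\ref{comp}) transfers the bound to $B_\Lambda$. Thus $B_\Lambda$ and $R_\Lambda$ are both monotone and bounded. By (\ref{cauchy}), $F_\Lambda$ converges as $\Lambda$ exhausts the plane, and the limit does not depend on the exhaustion. This holds with or without Wilson lines.

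Consider next the Landau gauge. By (\ref{chi}) there is an absolute constant $c_1\in(0,c_0)$ such that $\chi>0$ for $0<m\le c_1\mu$. Put $m_1=\min(m,c_1\mu)$. Monotonicity of $R$ in the mass and (\ref{Vlan}) give, for the disc of radius $L$,
\[
|F_\Lambda|\le B_\Lambda R_\Lambda(m)\le C\,R_\Lambda(m_1)=O\big(L^{-\pi\chi(m_1)|P|^2/2}\big).
\]

It remains to show that the gauge-invariant limit does not vanish as well. Take $X=\psi_+(z)\bar\psi_-(0)$ with a straight line from $0$ to $z$, and let $d=|z|\to0$. At $m=0$ both $F$ and $B$ equal $B_0=e^{K_0(d)/2}\sim(ad)^{-1/2}$. Formula (\ref{cauchy}), with $\Lambda$ empty and $\Lambda'$ tending to the plane, gives
\begin{equation}
|F-B_0|\le(B-B_0)+B(1-R).
\label{short}
\end{equation}
We estimate the two terms separately.
\begin{enumerate}
\item By (\ref{rrec}), the numbers $\hat r_{1,n}$ are independent of $d$, and the $\hat r_{2,n}$ are proportional to $\Omega_d=O(d^{-1/2})$. Therefore
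\[
B_0\le B\le B^t\le W^t(X)+C_t+C\zeta\,\tau(t)^{3/4}d^{-1/2},
\]
with $C$ independent of $t$. Here $W^t(X)/B_0=\exp\{[E_1(t)-\C_{t,\infty}(z)]/4\}\to1$. Letting first $d\to0$ and then $t\to0$ shows that $B/B_0\to1$.
\item By (\ref{floc}), the region $|w|\le2d$ contributes $O(d)$ to $\|f\|$. Outside it, (\ref{fwil}) gives $|f-1|+|\nabla f|\le Cd\,|w|^{-2}e^{-|w|/4}$. Hence $\|f\|=O(d\ln(1/d))$. Now (\ref{comp}) and (\ref{V}) give $1\ge R\ge\exp V^t[f]\to1$.
\end{enumerate}
By (\ref{short}), $F/B_0\to1$. The massless function $HB_0$ is asymptotic to $1/2\pi z$. Collecting these facts, we obtain the third result.

\medskip\noindent{\bf Theorem 3.} {\it Let $\theta=0$ and let $m>0$ be arbitrary.}
\begin{enumerate}
\item[(a)] {\it Every quark Green function at distinct points, with Wilson lines or in the Landau gauge, has an infinite-volume limit independent of the exhaustion.}
\item[(b)] {\it The gauge-invariant propagator with a straight line satisfies}
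\[
\big\langle\psi_+(z)\,e^{ie\int_0^zA}\,\bar\psi_-(0)\big\rangle=\frac{1+o(1)}{2\pi z},\qquad z\to0 .
\]
\item[(c)] {\it In the Landau gauge the limit is zero whenever $P\ne0$. In a disc of radius $L$ the function is $O(L^{-\pi\chi(m_1)|P|^2/2})$, where $m_1=\min(m,c_1\mu)$ and $\chi(m_1)>0$.}
\end{enumerate}

\section{Conclusions}

The Green functions of \cite{rad} are the terms of order $m^0$, for $N=2$ and $N=4$, of the convergent expansions found here. The next term is also elementary. With Wilson lines, (\ref{def}) gives
\[
\frac{G(X)}{G(X)|_{m=0}}=1+m\Sigma\sum_{\sigma=\pm}e^{i\sigma\theta}\int\Big[f(w)^\sigma e^{-\sigma\sum_j\sigma_jK_0(\mu|w-z_j|)}-1\Big]d^2w+O(m^2).
\]
As a check of signs and normalization, take $X=\psi_+(z)\bar\psi_+(0)$ with $z\to0$. The term $\sigma=-1$ contributes $(m/2\pi)\ln(1/|z|)$ to $G$, which is the logarithm of the free massive propagator. The exponential cluster property survives the addition of a small mass. The possibility of removing $\theta$ does not, as (\ref{chi}) shows.

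The Landau gauge behaves quite differently from the massless case. For the propagator $P=x-y$, and for small $m$ the volume factor in (\ref{lan}) is
\[
(\mu L)^{-[\frac14e^{\gamma_E}m\mu\cos\theta+O(m^2)]\,|x-y|^2}.
\]
It tends to zero when $\chi>0$ and to infinity when $\chi<0$. The limits $m\to0$ and $L\to\infty$ therefore do not commute. The massless formulae are recovered if $m\to0$ is taken first, or if the volume factor is divided out. Functions with $P=0$ have no such factor.

Some questions remain open. We have worked at distinct points and with the definition (\ref{def}), and have not proved its equivalence to a lattice definition. The constant $c_0$ has not been evaluated. For $m\ge c_0\mu$ the infinite-volume limit has been obtained only at $\theta=0$. In that range we have not proved the cluster property, and the infrared exponent is bounded rather than determined.

\end{document}
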